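# Exact fluctuation relations under coarse-graining

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Markov jump process whose states form fast clusters joined by weak links of strength $\varepsilon$, monitored by an apparatus that reports only the current cluster. Rahav and Jarzynski argued that the entropy production obtained by counting jumps between clusters obeys a fluctuation relation up to an error of order $\varepsilon$, over a limited range of rates. They asked whether the error can be removed. We show that it can. Successive time windows of the observed record can be labelled, by a fixed rule that is invariant under time reversal, so that the labels form an exact Markov chain. The resulting entropy production has memoryless increments, obeys the fluctuation relation exactly at finite times, and differs from the jump-counting entropy by a vanishing fraction as $\varepsilon\to0$. We also prove the jump-counting relation for all rates, with a sharp error, and show that plain snapshots already reduce the error to order $\varepsilon^2$.

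## 1. Introduction

A measurement rarely resolves every state of a small system, and what it records is usually not Markovian. This matters for fluctuation relations [1–3], which in their simplest form read

$$\ln\frac{\Pr(\Delta S=s)}{\Pr(\Delta S=-s)}=s. \tag{1}$$

For a Markov process, $\Delta S$ is a boundary term plus a sum of fixed increments, one for each transition. Once states are merged, such a sum generally violates (1).

Rahav and Jarzynski [4] examined this problem for clusters of states joined by links of order $\varepsilon$. They defined a coarse-grained entropy production $\Delta S^{\rm CG}$ by counting jumps between clusters. Under an assumption about the dominant trajectories, they obtained

$$\lim_{T\to\infty}\frac1{\varepsilon T}\ln\frac{\Pr(\Delta S^{\rm CG}= q\varepsilon T)}{\Pr(\Delta S^{\rm CG}=- q\varepsilon T)}=q+O(\varepsilon) \tag{2}$$

for an unspecified finite range of $q$. They left open how the error depends on $q$, and whether another entropy built from the same data satisfies the relation exactly.

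Later work has quantified the entropy lost when fast states are eliminated [5, 6] and the deviations caused by hidden slow variables [7, 8]. Exact relations are known in three forms.

- The log-ratio of the probabilities of the whole record and its reverse always satisfies (1) [9]. For merged states, however, each of its increments generally depends on the entire past.
- This log-ratio splits into local terms if the apparatus detects *Markovian events*, such as individual microscopic states or transitions [10–12]. Clusters joined by several unresolved links generally provide no such events [13].
- One can modify the relation, by comparing with an auxiliary dynamics [14] or by stopping after a fixed number of resolved transitions [15].

Filtering the record by dwell times has also been used to improve coarse-grained descriptions [16, 17], but the results are approximate.

Our main result is that an exact relation needs neither memory nor Markovian events. We cut the record into windows and assign each window a label, using only the data in that window. The rule can be chosen so that the labels are exactly Markovian and commute with time reversal. The associated entropy is specified by one $L\times L$ table, where $L$ is the number of clusters. It satisfies (1) and approximates $\Delta S^{\rm CG}$.

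The algebraic condition behind this construction is an intertwining relation of the kind introduced by Rogers and Pitman [18]. Intertwinings have been applied to metastability [19, 20], and Kurtz and Swanson [19] couple a process exactly to a finite chain having its slow eigenvalues. Those couplings use the microscopic state and auxiliary randomness. Here the chain must be a deterministic, local, time-symmetric function of the low-resolution record.

Section 2 describes the model. Section 3 proves (2) for all $q$ and gives a second-order relation for snapshots. Section 4 constructs the exact relation. Section 5 shows in a solvable example that the error for jump counting and the fraction of relabelled windows are both optimal. Section 6 concludes.

## 2. Clustered jump processes and their slow modes

Consider a jump process $\sigma(t)$ on $N$ states, divided into $L$ clusters. The element $R(\sigma|\sigma')$ of its rate matrix is the rate from $\sigma'$ to $\sigma$, and the columns of $R$ sum to zero. As in [4],

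$$R=R_0+\varepsilon R_1,$$

where $R_0$ contains the transitions within clusters and $R_1$ those between clusters. Every transition has a reverse, each cluster is connected, and so is the whole system. The process is in its steady state $P^{\rm s}$. The apparatus records only the cluster $c(t)$ containing $\sigma(t)$.

Let $\pi_c$ be the steady state of the isolated cluster $c$, let $\mathbf 1_c$ be its indicator vector, and let $P_c={\rm diag}(\mathbf 1_c)$. Let $V_0$ have columns $\pi_c$ and $W_0$ have rows $\mathbf 1_c^T$. The reduced rate matrix and the entropy of a jump $b\to a$ are

$$\Pi=W_0R_1V_0,\qquad \delta S(a|b)=\ln\frac{\Pi(a|b)}{\Pi(b|a)}.$$

The sum of $\delta S$ over the observed jumps is $\Delta S^{\rm CG}$.

We assume throughout that $\Pi$ violates detailed balance, so that $\delta S$ has a nonzero sum around some cycle of clusters. Otherwise $\Delta S^{\rm CG}$ is a bounded boundary term and (2) has no content.

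All statements concern sufficiently small $\varepsilon>0$. Constants $C$, and those implied by $O(\cdot)$, depend only on $R_0$ and $R_1$ unless stated otherwise. We write $\mathbf 1$ for a vector of ones, $e_c$ for the unit vectors of $\mathbb R^L$, and $E_c=e_ce_c^T$. For functions, $\|\cdot\|$ is the supremum norm.

**Lemma 1.** *There are matrices $V,W,\Pi_\varepsilon$, analytic in $\varepsilon$ and equal to $V_0,W_0,\Pi$ at $\varepsilon=0$, and a constant $\alpha>0$, such that with $U_t=e^{\varepsilon t\Pi_\varepsilon}$,*

$$WV=I,\qquad e^{tR}V=VU_t,\qquad We^{tR}=U_tW,\qquad \mathbf 1^TV=\mathbf 1^T,\qquad \mathbf 1^TW=\mathbf 1^T, \tag{3}$$

$$e^{tR}=VU_tW+O(e^{-\alpha t}), \tag{4}$$

$$WP_cV=E_c+O(\varepsilon^2). \tag{5}$$

*Moreover $P^{\rm s}=Vp$, where $U_tp=p$ and $p$ tends to the steady state of $\Pi$.*

*Proof.* The zero eigenvalue of $R_0$ is semisimple, with projector $\mathcal P_0=V_0W_0$. The other eigenvalues have real parts below $-2\alpha$ for some $\alpha>0$. The spectral projector $\mathcal P=\mathcal P_0+\varepsilon\mathcal P_1+\cdots$ of $R$ for its $L$ eigenvalues near zero is analytic [21]. Put

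$$V=\mathcal PV_0,\qquad W=(W_0\mathcal PV_0)^{-1}W_0\mathcal P,\qquad \varepsilon\Pi_\varepsilon=WRV,\qquad p=WP^{\rm s}.$$

Then $WV=I$ and $VW=\mathcal P$. Since $R_0V_0=0$ and $W_0R_0=0$, we have $\Pi_\varepsilon=\Pi+O(\varepsilon)$. The identities $\mathcal PR=R\mathcal P$, $\mathbf 1^T\mathcal P=\mathbf 1^T$ and $\mathcal PP^{\rm s}=P^{\rm s}$ give (3) and the statements about $p$. A contour integral around the remaining eigenvalues gives (4).

Finally, $\mathcal P^2=\mathcal P$ implies $W_0\mathcal P_1V_0=0$. Together with $P_cV_0=V_0E_c$ and $W_0P_c=E_cW_0$, this shows that the first-order term of $WP_cV$ vanishes. ∎

## 3. Approximate fluctuation relations

We begin with jump counting. Let $H(\lambda)$ be obtained from $R$ by multiplying each rate from cluster $b$ to a different cluster $a$ by $e^{-\lambda\delta S(a|b)}$, and let $\varepsilon g(\lambda)$ be its Perron eigenvalue. The probability that $\Delta S^{\rm CG}\simeq q\varepsilon T$ decays as $e^{\varepsilon Tf(q)}$, where [2]

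$$f(q)=\min_\lambda\,[g(\lambda)+\lambda q].$$

The minimizer $\lambda_q$ solves $g'(\lambda_q)=-q$. The error in (2) is the odd function

$$D(q)=f(q)-f(-q)-q.$$

**Theorem 1.** *For all real $q$,*

$$|D(q)|\le C\,|q|\,\min\{1,\ \varepsilon(1+|q|)\}. \tag{6}$$

Thus the relative error vanishes throughout the range $|q|\ll1/\varepsilon$.

*Proof.* Let $\Pi(\lambda)$, $g_0$ and $f_0$ be the corresponding objects for the reduced process. Since $\Pi(\lambda)^T=\Pi(1-\lambda)$, we have $g_0(\lambda)=g_0(1-\lambda)$ and $f_0(q)-f_0(-q)=q$.

The second derivatives $g''$ and $g_0''$ are asymptotic variances of the entropy under the tilted dynamics. They are positive because some cycle has nonzero entropy. That cycle also makes $g$ and $g_0$ grow exponentially as $\lambda\to\pm\infty$.

Put $G=g_0+1+\max_c|\Pi(c|c)|\ge1$. This is the Perron root of a nonnegative matrix with log-convex entries, so it is log-convex by Kingman's theorem [22]. Hence there is $\rho>1$ with

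$$\rho\le G(\lambda+1)/G(\lambda)\le C\qquad(\lambda\ge1). \tag{7}$$

*Step 1: eigenvalues.* Conjugate $H(\lambda)$ by the diagonal matrix whose value on each cluster is the corresponding component of the left Perron vector of $\Pi(\lambda)$. The result is $R_0+\varepsilon B$, with $\mathbf 1^TB\pi_c=g_0$ for every $c$. The off-diagonal elements of $B$ are nonnegative and its diagonal is that of $R_1$, so $\|B\|\le CG$.

The row vector $g_0\mathbf 1^T-\mathbf 1^TB$ annihilates every $\pi_c$. It therefore equals $u^TR_0$ for some $u$ with $\|u\|\le CG$. Then

$$(\mathbf 1+\varepsilon u)^T(R_0+\varepsilon B)=\varepsilon g_0(\mathbf 1+\varepsilon u)^T+O(\varepsilon^2G^2).$$

If $\varepsilon G$ is below a small constant, all components of $\mathbf 1+\varepsilon u$ exceed $1/2$. The Collatz–Wielandt bounds then give

$$|g(\lambda)-g_0(\lambda)|\le C\varepsilon G(\lambda)^2. \tag{8}$$

*Step 2: the range $\varepsilon(1+|q|)\le\eta$.* Here $\eta$ is a small constant. Fix $K\ge G(1)$ with $(\rho-1)K\ge4$, and define $\lambda_+\ge1$ by $G(\lambda_+)=K(1+|q|)$. On the interval $[-\lambda_+,1+\lambda_+]$ we have $G\le C(1+|q|)$. For small $\eta$, (8) applies on this interval and gives

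$$|g-g_0|\le C\varepsilon(1+|q|)^2\le1+|q|.$$

By (7) and symmetry, both $g$ and $g_0$ increase outwards by more than $|q|$ across the unit subinterval at either end. The minima defining $f(\pm q)$ and $f_0(\pm q)$ therefore lie in the interval. It follows that

$$|D(q)|\le C\varepsilon(1+|q|)^2,\qquad g(\lambda_q)\le C(1+|q|). \tag{9}$$

This proves (6) in the present range when $|q|\ge1$.

For $|q|\le1$, apply the projector construction of Lemma 1 to $H(\lambda)$. It exhibits $g$ as a simple eigenvalue of an analytic perturbation of $\Pi(\lambda)$. Since $g_0''>0$, the minimizer $\lambda_q$ is analytic in $(\varepsilon,q)$ up to $\varepsilon=0$. Hence $D'(q)=\lambda_q+\lambda_{-q}-1=O(\varepsilon)$, and $D(0)=0$ gives (6).

*Step 3: the range $|q|\ge q_1=\eta/\varepsilon-1$.* Choose a constant $r$ exceeding all escape rates. The Perron root $F=\varepsilon g+r$ of $H+rI$ is again log-convex.

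The matrices $H(1-\lambda)^T$ and $H(\lambda)$ have the same diagonal. The ratios of their nonzero off-diagonal elements depend on neither $\lambda$ nor $\varepsilon$. Thus $F(1-\lambda)\le CF(\lambda)$. Using $1-\lambda_q$ as a trial point for $f(-q)$ gives

$$D(q)\ge g(\lambda_q)-g(1-\lambda_q)\ge-CF(\lambda_q)/\varepsilon.$$

Now $|(\ln F)'(\lambda_q)|=\varepsilon|q|/F(\lambda_q)$. By (9), this is at least $1/C$ at $q=\pm q_1$. By convexity of $\ln F$, the same bound holds for all $|q|\ge q_1$. Hence $D(q)\ge-C|q|$ for both signs of $q$, and oddness completes the proof. ∎

The proof is unchanged if the apparatus distinguishes parallel links and each link carries its own increment, as in the main text of [4].

Equation (5) suggests that an observer who looks less often can do better. Fix a time step $\tau$, and put $\theta=\varepsilon\tau$ and $Q=U_\tau$. For a sequence of clusters $\ell=(\ell_0,\dots,\ell_k)$ with reverse $\bar\ell$, define

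$$P_Q(\ell)=p(\ell_0)\prod_{i=1}^kQ(\ell_i|\ell_{i-1}),$$

$$\mathcal S(\ell)=\ln\frac{P_Q(\ell)}{P_Q(\bar\ell)}=\ln\frac{p(\ell_0)}{p(\ell_k)}+\sum_{i=1}^k\ln\frac{Q(\ell_i|\ell_{i-1})}{Q(\ell_{i-1}|\ell_i)}. \tag{10}$$

Because $\mathbf 1^TU_t=\mathbf 1^T$ and $U_tp=p$, we can also write

$$P_Q(\ell)=\mathbf 1^TB_{\ell_k}\cdots B_{\ell_0}\,p,\qquad B_c=U_{\tau/2}E_cU_{\tau/2}. \tag{11}$$

**Theorem 2.** *Fix $\theta>0$ and let $\ell_i=c(i\tau)$ be snapshots. For every $k$ and every attainable value $s$ of $\mathcal S(\ell)$,*

$$\left|\ln\frac{\Pr(\mathcal S=s)}{\Pr(\mathcal S=-s)}-s\right|\le C_\theta\,(k+1)\,\varepsilon^2. \tag{12}$$

Since $k=\varepsilon T/\theta$, the error in the normalization of (2) is $O(\varepsilon^2)$, uniformly in $s$.

*Proof.* We have

$$\Pr(\ell)=\mathbf 1^TP_{\ell_k}e^{\tau R}P_{\ell_{k-1}}\cdots e^{\tau R}P_{\ell_0}Vp.$$

The elements of $VQW$ have positive limits as $\varepsilon\to0$. By (4), replacing $e^{\tau R}$ with $VQW$ changes each element by a factor $1+O(e^{-\alpha\tau})$.

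After this replacement the product has the form (11), with $U_{\tau/2}WP_cVU_{\tau/2}$ in place of $B_c$. The elements of $B_c$ also have positive limits. By (5), the two matrices agree elementwise up to factors $1+O(\varepsilon^2)$.

In each replacement all factors are nonnegative, so the relative errors multiply and

$$\Pr(\ell)=P_Q(\ell)\,e^{O((k+1)\varepsilon^2)}.$$

Compare $\ell$ with $\bar\ell$ and sum over the sequences with $\mathcal S(\ell)=s$. ∎

A related quadratic estimate, in operator norm, is known for Markov state models of reversible dynamics [23].

## 4. An exact fluctuation relation

We now remove the remaining error by changing a small fraction of the snapshots, using the observed motion around each one. A *window* is an interval of length $\tau$. We write $\Gamma$ for the observed path in a window and $\bar\Gamma$ for its time reverse.

**Theorem 3.** *There is $\beta>0$ with the following property. For sufficiently small $\varepsilon$, and every $\tau\in4\mathbb N$ with $\varepsilon^\beta\le\theta=\varepsilon\tau\le1$, there is a measurable rule $\chi:\Gamma\mapsto\{1,\dots,L\}$ such that:*

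*(a) $\chi(\bar\Gamma)=\chi(\Gamma)$, and $\chi(\Gamma)=c$ if $\Gamma$ stays in cluster $c$.*

*(b) $\chi(\Gamma)$ differs from the cluster occupied at the midpoint of the window with probability at most $C\varepsilon^2$.*

*(c) The labels $\ell_0,\ell_1,\dots$ of consecutive windows form a Markov chain, with $\Pr(\ell)=P_Q(\ell)$ exactly and all elements of $Q$ positive.*

Write $\tau=4n$ and take the window to be $[0,4n]$. Its *frames* are the values $c(0),c(1),\dots,c(4n)$, and its *core* is $[n,3n]$. We discard the null set of paths that jump at an integer time.

A path is *active* if its core frames are not all equal. A function of the frames is *admissible* if it is invariant under reversal and vanishes on inactive paths.

For a function $\phi$ of the observed path on an interval, define the matrix

$$M[\phi](\sigma|\sigma')=\big\langle\phi\cdot\mathbb 1\{\text{final state}=\sigma\}\ \big|\ \text{initial state}=\sigma'\big\rangle .$$

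Clearly $\|M[\phi]\|\le C\|\phi\|$. By the Markov property, products of functions on adjacent intervals correspond to products of these matrices. Our aim is to find label probabilities $\phi_c\ge0$, with $\sum_c\phi_c=1$, that satisfy

$$M[\phi_c]\,V=VB_c. \tag{13}$$

By (3) and (11), this intertwining relation implies $\Pr(\ell)=P_Q(\ell)$.

For a function $h$ of the core frames, put $m[h]=WM_{\rm core}[h]V$, where $M_{\rm core}$ refers to the core interval. Regarding $h$ as a function on the whole window, (3) and (4) give

$$\langle h\rangle=\mathbf 1^Tm[h]\,p,\qquad M[h]V=VU_n\,m[h]\,U_n+O(e^{-\alpha n}\|h\|). \tag{14}$$

Since $\theta\le1$, the matrices $U_t$ and $U_t^{-1}$ are bounded for $0\le t\le\tau$. We will take $\beta\le1/2$, so $n\ge\varepsilon^{-1/2}/4$ and $e^{-\alpha n}$ is smaller than any power of $\varepsilon$.

The first lemma controls the slow part of (13). Time symmetry forces a path and its reverse to carry the same label, and this would seem to tie the $(a,b)$ and $(b,a)$ elements of $m[h]$ together. Broken detailed balance lets us separate them.

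**Lemma 2.** *The exponent $\beta$ can be chosen so that the following holds. For every cluster $c$ and every $L\times L$ matrix $Y$ with elements in $[1,3]$, there is an admissible function $h$ of the core frames that vanishes unless $c(2n)=c$ and satisfies*

$$m[h]=Y,\qquad 0\le h\le C\varepsilon^{-1/2}.$$

*Proof.* For each triple $(a,b,c)$, choose a walk on the graph of clusters from $b$ to $a$ that passes through $c$. Let it wind around a cycle of positive entropy so often that its total entropy exceeds $\ln20$. Let $J\ge L$ bound the lengths of these finitely many walks, and set $\beta=1/(2J)$.

By repeating entries, write each walk as

$$d_0=b,\ \dots,\ d_j=c,\ \dots,\ d_{2j}=a,$$

with a common integer $j\ge J$. Put $\delta=\theta/(4j)$ and

$$w=\prod_{i=1}^{2j}e^{\delta\Pi}(d_i|d_{i-1}),\qquad \bar w=\prod_{i=1}^{2j}e^{\delta\Pi}(d_{i-1}|d_i).$$

Repeated entries contribute equally to $w$ and $\bar w$. For linked clusters, $e^{\delta\Pi}(d'|d)=\delta\,\Pi(d'|d)(1+O(\delta))$. We can therefore fix $j$, independently of $\varepsilon$ and $\theta$, so that

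$$\bar w/w\le1/10,\qquad w\ge\theta^J/C\ge\varepsilon^{1/2}/C.$$

Choose integer times $n=t_0<\dots<t_{2j}=3n$, symmetric about $2n$, with $|t_i-n-in/j|\le1$. Let $I_d$ be the indicator that $c(t_i)=d_i$ for all $i$, and let $\bar I_d$ be its reverse. Since $\varepsilon(t_i-t_{i-1})=\delta+O(\varepsilon)$, Lemma 1 gives

$$m[I_d]=w\,e_ae_b^T+O(\varepsilon),\qquad m[\bar I_d]=\bar w\,e_be_a^T+O(\varepsilon).$$

The function $h_{ab}=(I_d+\bar I_d)/w$ is admissible, has the required support, and satisfies

$$m[h_{ab}]=e_ae_b^T+(\bar w/w)\,e_be_a^T+O(\varepsilon^{1/2}).$$

Thus the linear map $y\mapsto\sum_{a,b}y_{ab}\,m[h_{ab}]$ is within $1/8$ of the identity, in the operator norm induced by the largest matrix element. The preimage $y$ of $Y$ differs from $Y$ by at most $3/7$ in each element, so $0\le y_{ab}\le4$. Take $h=\sum y_{ab}h_{ab}$. ∎

By taking differences, *any* real matrix $Y$ equals $m[h]$ for some admissible core function $h$, possibly of both signs, with

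$$\|h\|\le C\varepsilon^{-1/2}\|Y\|. \tag{15}$$

Lemma 2 leaves an exponentially small error in (13), coming from the fast modes. The next lemma shows that this error can be cancelled at a cost that is only polynomial in $1/\varepsilon$.

For a word $d=(d_0,\dots,d_i)$, put $K_d=P_{d_i}e^R\cdots e^RP_{d_0}$. Let $\mathcal K_i\subset\mathbb R^N$ be the span of the columns of $K_dV$ over all words with $i+1$ letters. Summing over $d_0$ and using $e^RV=VU_1$ shows that $\mathcal K_i\subset\mathcal K_{i+1}$. Also

$$\mathcal K_{i+1}=\sum_cP_ce^R\mathcal K_i.$$

As in the usual reachability argument of linear systems theory, once two consecutive spaces agree, all later ones agree. Hence $\mathcal K_i=\mathcal K_N$ for $i\ge N$. The space $\mathcal K=\mathcal K_N$ contains the columns of $V$. It also contains those of $M[\phi]V$ for every function $\phi$ of the frames.

**Lemma 3.** *There is a constant $\nu$ such that every $N\times L$ matrix $X$ with columns in $\mathcal K$ equals $M[\psi]V$ for an admissible $\psi$ with $\|\psi\|\le C\varepsilon^{-\nu}\|X\|$.*

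*Proof.* Place the matrices $K_dV$, for all words with $N+1$ letters, side by side. The resulting matrix has fixed size and is analytic at $\varepsilon=0$. Choose a minor of maximal order that is not identically zero. For small $\varepsilon>0$ its modulus is at least $\varepsilon^{\nu_0}/C$ for some $\nu_0$, and the columns it involves span $\mathcal K$. By Cramer's rule,

$$X=\sum_dK_dV\,Y_d,\qquad\|Y_d\|\le C\varepsilon^{-\nu_0}\|X\|.$$

By (15), choose admissible core functions $h_d$ with $m[h_d]=U_{n-N}^{-1}Y_dU_n^{-1}$. Define

$$\psi_0=\sum_d h_d\cdot\mathbb 1\{\text{the last $N+1$ frames are $d$}\}.$$

Then $\|\psi_0\|=\max_d\|h_d\|\le C\varepsilon^{-\nu_0-1/2}\|X\|$. By (4),

$$M[\psi_0]V=\sum_dK_d\,e^{(n-N)R}M_{\rm core}[h_d]\,VU_n=X+O(e^{-\alpha n}\|\psi_0\|).$$

To restore time symmetry we add the reversed function $\bar\psi_0$. It depends only on frames in $[0,3n]$, so $M[\bar\psi_0]$ has a left factor $e^{nR}$. Therefore

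$$M[\bar\psi_0]V=VZ+O(e^{-\alpha n}\|\psi_0\|)$$

for some $L\times L$ matrix $Z$ with $\|Z\|\le C\|\psi_0\|$. Use (15) once more to choose an admissible core function $h$ with $U_nm[h]U_n=Z$.

The function $\psi_1=\psi_0+\bar\psi_0-h$ is admissible. With $\nu=\nu_0+1$, it satisfies

$$\|\psi_1\|\le C\varepsilon^{-\nu}\|X\|,\qquad\|X-M[\psi_1]V\|\le C\varepsilon^{-\nu}e^{-\alpha n}\|X\|\le\tfrac12\|X\|.$$

The remainder again has its columns in $\mathcal K$. Repeat the construction on the remainder and sum the resulting geometrically convergent series. ∎

*Proof of Theorem 3.* We construct the rule in four steps.

*Step 1: a positive margin.* Let $\iota_c=\mathbb 1\{c(2n)=c\}$ be the snapshot rule, and put

$$\phi_c^{(0)}=\iota_c+\varepsilon^2(1-L\iota_c)\,\mathbb 1\{\text{active}\}.$$

These functions sum to one, and each is at least $\varepsilon^2$ on active paths. By (5), the matrices

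$$Y_c=U_nE_cU_n-m[\phi_c^{(0)}]$$

have elements bounded in modulus by $\kappa=C\varepsilon^2$. Since $m[1]=U_{2n}$, they sum to zero.

*Step 2: the slow part.* For $c'\ne c$, the matrix $2\kappa\mathbf 1\mathbf 1^T+Y_{c'}/L$ has elements in $[\kappa,3\kappa]$. Lemma 2 gives an admissible core function $h_{c\to c'}\ge0$, supported where $c(2n)=c$, whose image under $m$ is this matrix. It satisfies $\|h_{c\to c'}\|\le C\varepsilon^{3/2}$, and (14) gives $\langle h_{c\to c'}\rangle\le C\varepsilon^2$.

Use these functions to move probability between labels:

$$\phi_c^{(1)}=\phi_c^{(0)}+\sum_{c'\ne c}\big(h_{c'\to c}-h_{c\to c'}\big).$$

The new functions sum to one. On an active path, probability is removed only from the midpoint label, which keeps at least $1/2$. Hence $\phi_c^{(1)}\ge\varepsilon^2$ on active paths. Moreover,

$$m[\phi^{(1)}_c]=m[\phi^{(0)}_c]+\sum_{c'}\frac{Y_c-Y_{c'}}L=U_nE_cU_n.$$

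*Step 3: the fast part.* By (14), the residuals $X_c=VB_c-M[\phi_c^{(1)}]V$ are $O(e^{-\alpha n})$. Their columns lie in $\mathcal K$, and

$$\sum_cX_c=VU_\tau-e^{\tau R}V=0.$$

For $c<L$, Lemma 3 gives an admissible $\psi_c$ with $M[\psi_c]V=X_c$. Put $\psi_L=-\sum_{c<L}\psi_c$. Each $\psi_c$ is $O(\varepsilon^{-\nu}e^{-\alpha n})$, and so is smaller than $\varepsilon^2$.

The functions $\phi_c=\phi_c^{(1)}+\psi_c$ are therefore nonnegative. They are invariant under reversal, sum to one, and satisfy (13). They equal $\iota_c$ on inactive paths, and

$$\sum_c\langle\iota_c(1-\phi_c)\rangle\le C\varepsilon^2. \tag{16}$$

*Step 4: removing the randomness.* We use the theorem of Dvoretzky, Wald and Wolfowitz [24]. Suppose we are given finitely many finite atomless measures $\mu$ on a measurable space, and measurable functions $\phi_c\ge0$ with sum one. The theorem provides a measurable partition $\{A_c\}$ with $\mu(A_c)=\int\phi_c\,d\mu$ for every $c$ and every given $\mu$.

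Apply it to the active paths, equipped with the reversal-invariant measurable sets, and to the measures

$$\mu_{\sigma,\sigma',a}(A)=\Pr\big(\Gamma\in A,\ c(2n)=a,\ \sigma(\tau)=\sigma\ \big|\ \sigma(0)=\sigma'\big).$$

These measures are atomless. Indeed, an active path has a jump, and the distance from the midpoint to the nearest jump is a reversal-invariant variable with a continuous distribution.

Set $\chi=c$ on $A_c$, and $\chi=c(2n)$ on inactive paths. Then (a) holds, and (16) gives (b). Also $M[\mathbb 1\{\chi=c\}]=M[\phi_c]$, so (13) yields

$$\Pr(\ell)=\mathbf 1^TM[\phi_{\ell_k}]\cdots M[\phi_{\ell_0}]\,Vp=\mathbf 1^TB_{\ell_k}\cdots B_{\ell_0}\,p=P_Q(\ell).$$

Finally, $Q=e^{\theta\Pi}+O(\varepsilon)$ and $\theta^{L-1}\ge\varepsilon^{1/2}$. Therefore

$$C^{-1}\theta^{\,{\rm dist}(a,b)}\le Q(a|b)\le C\,\theta^{\,{\rm dist}(a,b)}, \tag{17}$$

where the distance is taken in the graph of clusters. In particular $Q$ is positive, which completes (c). ∎

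We can now define the desired entropy. For a record of length $T=(k+1)\tau$, let $\Delta S^\chi=\mathcal S(\ell)$, where $\ell$ is the sequence of window labels. By (c), the quantities $p$ and $Q$ in (10) are the observed frequencies and transition probabilities of the labels. Let $\Delta S^{\rm tot}$ be the total microscopic entropy production, that is, the log-ratio of the stationary weights of a microscopic path and its reverse [3].

**Corollary.** *For every $k$ and every attainable $s$,*

$$\frac{\Pr(\Delta S^\chi=s)}{\Pr(\Delta S^\chi=-s)}=e^s. \tag{18}$$

*Furthermore,*

$$\big\langle e^{-\Delta S^{\rm tot}}\,\big|\,\ell\big\rangle=e^{-\Delta S^\chi},\qquad 0\le\langle\Delta S^\chi\rangle\le\langle\Delta S^{\rm tot}\rangle, \tag{19}$$

$$\big\langle|\Delta S^\chi-\Delta S^{\rm CG}|\big\rangle\le C(1+\theta\,\varepsilon T). \tag{20}$$

*Proof.* By (c), $\Delta S^\chi=\ln[\Pr(\ell)/\Pr(\bar\ell)]$. Summing over sequences gives (18).

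By (a), reversing a microscopic path reverses its sequence of labels. The conditional average in (19) is therefore $\Pr(\bar\ell)/\Pr(\ell)$, as in the standard argument of [9, 11]. Jensen's inequality gives the two bounds on the mean.

For (20), compare the two entropies between consecutive midpoints. By (17), the increments of $\Delta S^\chi$ are bounded. For linked clusters, expanding $Q=e^{\theta\Pi_\varepsilon}$ and using $\varepsilon\le\theta$ gives

$$\ln\frac{Q(a|b)}{Q(b|a)}=\delta S(a|b)+O(\theta).$$

The number $\mathcal N$ of observed jumps in the interval is stochastically dominated by a Poisson variable of mean $C\theta$. There are three cases.

- If both labels equal their midpoint clusters, the increments agree for $\mathcal N=0$ and differ by $O(\theta)$ for $\mathcal N=1$. The mean contribution is $O(\theta^2)$.
- The case $\mathcal N\ge2$ contributes at most $C\langle\mathcal N\,\mathbb 1\{\mathcal N\ge2\}\rangle=O(\theta^2)$.
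- A changed label with $\mathcal N\le1$ contributes $O(\varepsilon^2)$, by (b).

There are at most $\varepsilon T/\theta$ such intervals. The boundary term and the two outer half-windows contribute $O(1)$. ∎

The mean of $\Delta S^{\rm CG}$ is of order $\varepsilon T$. Choosing $\theta$ of order $\varepsilon^\beta$, we see from (20) that a relative correction of order $\varepsilon^\beta$ to the entropy of [4] makes its fluctuation relation exact.

## 5. Illustrative example

Take three identical clusters on a ring, with states $(c,i)$, where $c,i\in\mathbb Z_3$. Within a cluster, $i\to i+1$ has rate $u$ and $i\to i-1$ has rate $v\ne u$. The weak transition $(c,1)\to(c+1,0)$ has rate $3\varepsilon k_+$, and its reverse has rate $3\varepsilon k_-$, with $k_+>k_-$. Each $\pi_c$ is uniform, so $\Pi(c\pm1|c)=k_\pm$. A forward jump carries the entropy $A=\ln(k_+/k_-)$.

Consider jump counting first. By translation symmetry, $s=\varepsilon g(\lambda)$ is the Perron eigenvalue of

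$$\begin{pmatrix}-u-v-3\varepsilon k_-&v+3\varepsilon k_+z&u\\ u+3\varepsilon k_-/z&-u-v-3\varepsilon k_+&v\\ v&u&-u-v\end{pmatrix},\qquad z=e^{-\lambda A}.$$

With $\mu=u^2+uv+v^2$, the characteristic equation states that

$$k_+(\mu+us)\,z+k_-(\mu+vs)/z$$

equals a function of $s$ that does not involve $z$. This is a quadratic equation for $z$. The product of its roots shows that two distinct points $\lambda,\lambda'$ with the same eigenvalue $s$ obey

$$\lambda+\lambda'=1+\xi(s),\qquad \xi(s)=\frac1A\ln\frac{\mu+us}{\mu+vs}.$$

Put $s_q=\varepsilon g(\lambda_q)$. Use the partner of $\lambda_q$ as a trial point for $f(-q)$, and then exchange $q$ and $-q$. This gives

$$q\,\xi(s_q)\le D(q)\le q\,\xi(s_{-q}).$$

For the reduced process, $g_0=k_+z+k_-/z-k_+-k_-$. At fixed $q$ we therefore find

$$D(q)=\varepsilon\,\frac{u-v}{\mu A}\;q\left[\sqrt{q^2/A^2+4k_+k_-}-k_+-k_-\right]+O(\varepsilon^2). \tag{21}$$

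At fixed $\varepsilon$, we have $s_{\pm q}\to\infty$ as $|q|\to\infty$, so $D(q)/q\to A^{-1}\ln(u/v)\neq0$. All three behaviours allowed by (6), namely $\varepsilon|q|$, $\varepsilon q^2$ and $|q|$, are attained.

Adjusting the jump increments cannot help. Any antisymmetric weights on the three links give a multiple $b\,\Delta S^{\rm CG}$ plus a bounded term. The error at the rate $bq$ is then $D(q)+(1-b)q$. By (21), $D(q)/q$ varies with $q$ at order $\varepsilon$. No nonzero $b$, even one depending on $\varepsilon$, makes the error $o(\varepsilon)$ for all $q$.

The same example shows that the bound in Theorem 3(b) is optimal. Let $\mathcal Z=\int_0^\infty(e^{tR_0}-\mathcal P_0)\,dt$. Expanding the relations of Lemma 1 gives

$$V=V_0+\varepsilon\mathcal ZR_1V_0+O(\varepsilon^2),\qquad W=W_0+\varepsilon W_0R_1\mathcal Z+O(\varepsilon^2).$$

The nonzero eigenvalues of an isolated cluster are $-\zeta$ and its complex conjugate, where $\zeta=\frac32(u+v)+\frac{\sqrt3}2\,{\rm i}\,(u-v)$. For $a=c-1$,

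$$(WP_cV)(a|a)=\varepsilon^2\,\mathbf 1_a^TR_1\mathcal ZP_c\mathcal ZR_1\pi_a+O(\varepsilon^3)=2k_+k_-\,{\rm Re}(\zeta^{-2})\,\varepsilon^2+O(\varepsilon^3).$$

The coefficient is positive because $|{\rm Im}\,\zeta|<{\rm Re}\,\zeta$. By (5), the minor of $WP_cV$ on the rows and columns $\{a,c\}$ is then of exact order $\varepsilon^2$. Hence the second singular value of $WP_cV$ is at least $\varepsilon^2/C$.

Now form the matrix of probabilities of three consecutive snapshots, with the middle one fixed at $c$. Up to $O(e^{-\alpha\tau})$, it equals $WP_cV$ multiplied on both sides by bounded matrices with bounded inverses. For any Markov chain, the corresponding matrix has rank at most one.

Suppose a Markov sequence differs from the snapshots with probability at most $\eta$ at each position. The elements of the two matrices then differ by at most $3\eta$, so $\eta\ge\varepsilon^2/C$.

## 6. Conclusion

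The accuracy of a coarse-grained fluctuation relation depends on how the record is read. Counting jumps gives the error (6), which cannot be improved in general. Snapshots taken on the slow time scale give an error of order $\varepsilon^2$. Changing a fraction $O(\varepsilon^2)$ of the snapshots, by a local and time-symmetric rule, makes the record exactly Markovian and the relation exact. This answers the question raised in [4] with an entropy that has memoryless increments, bounds the true dissipation from below on average, and approaches the original coarse-grained entropy.

The result has limitations. The rule $\chi$ acts only on observed data, but it must be tailored to the rates of the system. Its randomized version is obtained by finite-dimensional linear algebra, whereas the passage to a deterministic rule is an existence argument. The constants depend on the network, and our windows have length at least $\varepsilon^{\beta-1}$. We do not know whether windows of length $\ln(1/\varepsilon)$ suffice, or whether the construction extends to clusters with infinitely many states.
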